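\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{amsmath}
\begin{document}
\title{Breakup radiative tail and tensor structure function $b_1$ of the deuteron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We report a contribution of the standard deuteron model that has been missing from comparisons with the HERMES data on $b_1$. In that measurement, the tensor-polarized elastic radiative tail was subtracted, whereas the tail from deuteron breakup was taken to have no tensor polarization. We prove a light-front sum rule for any two-nucleon interaction with one-body currents: the tensor responses of breakup and elastic scattering are equal and opposite, apart from a proton-neutron interference term. To second order in the inverse nucleon mass, we express this term by measured form factors and a bounded D-state remainder, so that no deuteron wave function is needed.
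Next, the resulting shift of the asymmetry $A_{zz}$ is obtained in the high-energy limit. At the mean kinematics of the lowest-$x$ point we estimate it to be $-(1.2\text{--}1.6)\%$, while the published asymmetry is $(-1.06\pm0.58)\%$. Therefore, the largest measured value of $b_1$ cannot at present be taken as evidence for a new hadronic phenomenon or for tensor-polarized antiquarks. We do not explain the points at larger $x$.
}
\maketitle

\section{Introduction}

The structure function $b_1$ describes how the quark distributions of a spin-1 hadron depend on its alignment \cite{hjm}. Its only measurement was made by HERMES \cite{hermes}. The data rise steeply toward small $x$ and reach $b_1=0.112\pm0.062$ at $x=0.012$. Kumano \cite{kumano} emphasized that the data are an order of magnitude above the convolution estimate with D-state admixture. He concluded that a new hadronic mechanism is suggested, and that the data favor tensor-polarized antiquarks, which violate the sum rule $\int dx\,b_1=0$ \cite{ck}.

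Later convolution calculations, including those of 2026, have not removed the discrepancy \cite{conv}. Shadowing \cite{shadow}, exchanged pions \cite{miller}, and hidden color \cite{miller,kaur} have been proposed as additional sources. The nonzero first moment of the data has also been discussed in connection with new tensor sum rules \cite{pv}. Where these works compare with the data, they take the published values to be the Born asymmetry.

However, almost half of the events in the lowest-$x$ bin are radiative background, and the asymmetry in that bin differs from zero only after this background is subtracted \cite{hermes}. The elastic tail, $ed\to e\gamma d$, was included in the subtraction. The polarized part of the quasi-elastic (QE) tail, $ed\to e\gamma pn$, was neglected, on the ground that inclusive scattering from weakly bound spin-1/2 constituents has no net tensor effect. We show that, for scattering from the proton, this statement holds for the \emph{sum} of the elastic and QE channels. It fails for the QE channel alone.

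Our tool is closure, which is an old idea. It was used for bremsstrahlung on atoms by Wheeler and Lamb \cite{wl}, and for electron scattering in Refs.\,\cite{closure}. Nonrelativistic sum rules for the polarized deuteron were studied by Leidemann, Lipparini, and Stringari \cite{lls}. Radiative corrections for a tensor-polarized target, including the elastic tail, are given in Refs.\,\cite{rc}. We are not aware of an earlier evaluation of the tensor QE tail. In Sec.\,\ref{sum}, we derive the light-front sum rule that governs it and express the result by measured quantities. Its effect on $b_1$ is discussed in Sec.\,\ref{tail}.

\section{Tensor sum rule for deuteron breakup}
\label{sum}

We take the deuteron at rest and the beam along $-\boldsymbol e_3$. The deuteron spin projection on $\boldsymbol e_3$ is $\lambda$, and the tensor part of any quantity is
$\delta_T X=X^0-(X^{+1}+X^{-1})/2$.
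The nucleon, deuteron, and electron masses are $M$, $M_d$, and $m$.

At high energy, the lepton couples to the current $J^+=J^0+J^3$ with $q^+=0$. For a transverse momentum transfer $\boldsymbol q$ and $t=q^2=|\boldsymbol q|^2$, the nonradiative cross section is
\begin{equation}
\frac{d\sigma^\lambda}{d^2q}=\frac{4\alpha^2}{t^2}S^\lambda(t),\qquad
S^\lambda(t)=\sum_X|\langle X|\rho(\boldsymbol q)|\lambda\rangle|^2 ,
\label{eq:S}
\end{equation}
where $\rho$ is the light-front charge density. The deuteron final states give $S_{\rm el}$, and the breakup states give $S_{\rm QE}$.

We use the assumptions of the standard deuteron model, namely two nucleons and a one-body current \cite{lf}. Let $\zeta$ be the light-front momentum fraction of the proton, $\boldsymbol k_\perp$ the relative transverse momentum, and $\boldsymbol b=i\partial/\partial\boldsymbol k_\perp$. In the light-front helicity basis,
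\begin{equation}
\rho=\Gamma_p\,e^{i(1-\zeta)\boldsymbol q\cdot\boldsymbol b}+\Gamma_n\,e^{-i\zeta\boldsymbol q\cdot\boldsymbol b},\qquad
\Gamma_j=F_1^j-\frac{iF_2^j}{2M}\,\boldsymbol\sigma_j\cdot(\boldsymbol e_3\times\boldsymbol q),
\label{eq:rho}
\end{equation}
where $F_{1,2}^j(t)$ are the Dirac and Pauli form factors. The interaction is arbitrary, except that the mass operator is self-adjoint and the deuteron is its only bound state. Then the following sum rule is exact at every $t$:
\begin{equation}
\boxed{\;\delta_TS_{\rm QE}(t)=-\delta_TS_{\rm el}(t)+N(t)\;},\qquad
N(t)=2\,{\rm Re}\;\delta_T\langle\lambda|\Gamma_n^\dagger\Gamma_p\,e^{i\boldsymbol q\cdot\boldsymbol b}|\lambda\rangle .
\label{eq:sum}
\end{equation}

To prove it, we note that transverse boosts are kinematical on the light front. The recoiling system therefore has the same internal states as the system at rest. The deuteron and the interacting breakup states are complete, so that
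$S^\lambda_{\rm el}+S^\lambda_{\rm QE}=\langle\lambda|\rho^\dagger\rho|\lambda\rangle$.
With $\tau=t/4M^2$, Eq.\,(\ref{eq:rho}) gives
\begin{equation}
\rho^\dagger\rho=\sum_{j=p,n}\left[(F_1^j)^2+\tau(F_2^j)^2\right]
+\left(\Gamma_n^\dagger\Gamma_p\,e^{i\boldsymbol q\cdot\boldsymbol b}+{\rm h.c.}\right).
\end{equation}
The first term is a multiple of the unit operator and has no tensor part. This proves Eq.\,(\ref{eq:sum}), with final-state interactions included to all orders.

If the photon coupled only to the proton, $N$ would vanish and the two tensor responses would cancel exactly. A plane-wave calculation finds no tensor effect because the plane waves span the whole two-nucleon space, including the deuteron itself. Adding the elastic channel to such a calculation counts that channel twice.

The first term in Eq.\,(\ref{eq:sum}) is known from elastic scattering. We define $\eta=t/4M_d^2$ and $g=\eta G_Q$, where $G_C$, $G_M$, and $G_Q$ are the deuteron form factors. Up to signs, the elastic amplitudes $I_{\lambda'\lambda}=\langle\lambda'|\rho|\lambda\rangle$ are \cite{lf}
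\begin{align}
(1+\eta)I_{11}&=G_C+\eta G_M+\tfrac13g, &
(1+\eta)I_{10}&=\sqrt{2\eta}\left[G_C-\tfrac12(1-\eta)G_M+\tfrac13g\right],\nonumber\\
(1+\eta)I_{1,-1}&=\eta(G_C-G_M)-(1+\tfrac23\eta)g, &
(1+\eta)I_{00}&=(1-\eta)G_C+2\eta G_M-\tfrac23(1+2\eta)g .\nonumber
\end{align}
Since $\delta_TS_{\rm el}=I_{00}^2+I_{10}^2-I_{11}^2-I_{1,-1}^2$, we have
\begin{equation}
\delta_TS_{\rm el}=-\frac{(1-2\eta)\left(2G_Cg+\frac23g^2\right)+6\eta G_Mg}{1+\eta}+\frac{\eta}{2}G_M^2 .
\label{eq:el}
\end{equation}
This is negative in the range used below. The $\lambda=0$ deuteron is wider in the transverse plane, so that it stays intact less often.

The term $N$ cannot be dropped, because the neutron has a large magnetic moment. However, it is also nearly fixed by elastic data. Let $G^j_{E,M}$ be the Sachs form factors, and define
\begin{equation}
\hat c=\left.\frac{G_C}{G_E^p+G_E^n}\right|_{4t},\qquad
\hat g=\left.\frac{g}{G_E^p+G_E^n}\right|_{4t},\qquad
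W=-\frac{t}{2M^2}\,G_M^p(t)\,G_M^n(t)>0 .
\end{equation}
We expand in $1/M$ and count $F_1^n$ as $O(M^{-2})$. It vanishes at $t=0$ and is below $0.01$ in magnitude at $t=0.1$ GeV$^2$. For any S- and D-wave functions with D-state probability $P_D$, the result is
\begin{equation}
\boxed{\;N=-2G_E^pG_E^n\,\hat g-W\left(\hat c-\tfrac53\hat g-\kappa P_D\right)+O(M^{-3})\;},\qquad
-0.10\le\kappa\le1.12 .
\label{eq:N}
\end{equation}
The stated range of $\kappa$ holds for $0\le G_E^p/G_M^p\le0.36$. We derive Eq.\,(\ref{eq:N}) in three steps.

First, we pass to canonical spins. The light-front wave function is the rest-frame wave function $\psi(\boldsymbol k)$ multiplied by a Jacobian factor and by a Melosh rotation for each nucleon,
$U(\boldsymbol p)=1+i\boldsymbol\sigma\cdot(\boldsymbol e_3\times\boldsymbol p)/2M+O(M^{-2})$.
Because $\Gamma_n=O(M^{-1})$, all other factors in $N$ are needed only to first order. A shift of $\boldsymbol k_\perp$ at fixed $\zeta$ changes $k_3$ and the Jacobian only at relative order $M^{-2}$. We may thus replace $\boldsymbol b$ by the transverse part of the relative coordinate $\boldsymbol r$.

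For a nucleon going from $\boldsymbol p$ to $\boldsymbol p+\boldsymbol\Delta$, multiplication of the Pauli matrices gives
\begin{equation}
U^\dagger(\boldsymbol p+\boldsymbol\Delta)\,\Gamma\,U(\boldsymbol p)
=F_1-\tau F_2-\frac{i(F_1+F_2)}{2M}\boldsymbol\sigma\cdot(\boldsymbol e_3\times\boldsymbol\Delta)
+\frac{iF_2}{2M^2}\sigma_3(\boldsymbol\Delta\times\boldsymbol p)_3 ,
\end{equation}
up to terms of order $F_1/M^2$ and $M^{-3}$. In $N$, the proton has $(\boldsymbol p,\boldsymbol\Delta)=(\boldsymbol k,\boldsymbol q)$ and the neutron has $(-\boldsymbol k,-\boldsymbol q)$. We choose $\boldsymbol q=q\boldsymbol e_1$. The only first-order term is proportional to $\langle\sigma_{n2}\sin qr_1\rangle$, which vanishes by parity. At second order,
\begin{align}
N&=2G_E^pG_E^n\,X_0+\frac{t}{2M^2}G_M^pG_M^n\,X_1-\frac{q}{M^2}G_E^pG_M^n\,X_2 ,\label{eq:NX}\\
X_0&=\delta_T\langle\cos qr_1\rangle,\quad
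X_1=\delta_T\langle\sigma_{p2}\sigma_{n2}\cos qr_1\rangle,\quad
X_2=\delta_T\langle\sigma_{n3}k_2\sin qr_1\rangle .\nonumber
\end{align}

Second, we evaluate these matrix elements. In the Cartesian spin-1 basis, the deuteron with polarization vector $\boldsymbol\epsilon$ has the wave function $\boldsymbol\Psi/(\sqrt{4\pi}\,r)$, where
\begin{equation}
\boldsymbol\Psi=A\boldsymbol\epsilon+B\,\hat{\boldsymbol r}(\hat{\boldsymbol r}\cdot\boldsymbol\epsilon),\qquad
A=u+\frac{w}{\sqrt2},\qquad B=-\frac{3w}{\sqrt2},
\end{equation}
and $u(r)$, $w(r)$ are the real S- and D-wave functions. The tensor part is the value for $\boldsymbol\epsilon=\boldsymbol e_3$ minus the average for $\boldsymbol e_1$ and $\boldsymbol e_2$. In this basis,
$(\sigma_{p2}\sigma_{n2})_{ij}=\delta_{ij}-2\delta_{i2}\delta_{j2}$ and $(\sigma_{n3})_{ij}=-i\varepsilon_{ij3}$.

We put $c=\hat r_1$, $s^2=1-c^2$, and $\chi=uw-w^2/\sqrt8$. Averaging over the azimuth around $\boldsymbol e_1$ replaces $\hat r_2^2$ and $\hat r_3^2$ by $s^2/2$, $\hat r_2^4$ by $3s^4/8$, and $\hat r_2^2\hat r_3^2$ by $s^4/8$. We find
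\begin{align}
\delta_T|\boldsymbol\Psi|^2&\to-\tfrac12(2AB+B^2)P_2(c)=\tfrac{3}{\sqrt2}\chi P_2(c),\nonumber\\
-2\,\delta_T\Psi_2^2&\to A^2+ABs^2+B^2\left(\tfrac12s^2c^2+\tfrac18s^4\right),\nonumber\\
\delta_T(\Psi_1\partial_2\Psi_2-\Psi_2\partial_2\Psi_1)&\to-\frac{B^2}{2r}\,cP_2(c).
\label{eq:ang}
\end{align}
In the last line, the terms containing $A$ and the radial derivatives cancel between $\boldsymbol e_1$ and $\boldsymbol e_2$. The sum of the first two lines is
\begin{equation}
u^2+w^2+\tfrac{5}{\sqrt2}\chi P_2(c)-\tfrac{27}{16}w^2s^4 .\nonumber
\end{equation}
With $\xi=qr$, the averages over $c$ of $\cos\xi c$, $P_2\cos\xi c$, $s^4\cos\xi c$, and $cP_2\sin\xi c$ are $j_0$, $-j_2$, $8j_2/\xi^2$, and $j_2'$, respectively. Therefore,
\begin{equation}
X_0=-\frac{3}{\sqrt2}C_2,\qquad
X_1=C_0-\frac{5}{\sqrt2}C_2-\frac{27}{2}\int dr\,w^2\frac{j_2}{\xi^2},\qquad
X_2=\frac{9q}{4}\int dr\,w^2\frac{j_2'}{\xi},
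\label{eq:X}
\end{equation}
where $C_0=\int dr\,(u^2+w^2)j_0(qr)$ and $C_2=\int dr\,\chi\,j_2(qr)$.

Third, we eliminate the wave function. Elastic scattering contains the same integrals with $qr/2$ in place of $qr$. Hence $C_0=\hat c$ and $(3/\sqrt2)C_2=\hat g$ at leading order, which is sufficient in Eq.\,(\ref{eq:NX}). Substitution gives Eq.\,(\ref{eq:N}) with
\begin{equation}
\kappa P_D=\int dr\,w^2\left[\frac{27}{2}\frac{j_2(\xi)}{\xi^2}+\frac92\frac{G_E^p}{G_M^p}\frac{j_2'(\xi)}{\xi}\right].
\end{equation}
The spherical Bessel function satisfies
\begin{equation}
-0.003\le j_2/\xi^2\le1/15,\qquad -0.036\le j_2'/\xi\le2/15 .\nonumber
\end{equation}
The maxima are at $\xi=0$, and the minima are near $\xi=7.0$ and $\xi=5.0$. Since $\int dr\,w^2=P_D$, the range of $\kappa$ follows.

\section{Radiative tail and \boldmath{$b_1$} at small \boldmath{$x$}}
\label{tail}

An inclusive measurement records only the scattered lepton. Its energy is $zE$ with $z=1-y$, and its transverse momentum $\boldsymbol p$ satisfies $p^2=zQ^2$. In a tail event, the missing energy is carried by a real photon.

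We use the Bethe--Heitler formula in the limit $E\to\infty$ at fixed $y$ and $Q^2$, that is, $x\to0$ \cite{wl,bh}. It states that Eq.\,(\ref{eq:S}) is multiplied by
\begin{equation}
\frac{\alpha}{2\pi^2}\frac{dy\,d^2p}{y}
\left[(1+z^2)\left|\frac{\boldsymbol a_1}{D_1}-\frac{\boldsymbol a_2}{D_2}\right|^2
+y^4m^2\left(\frac1{D_1}-\frac1{D_2}\right)^2\right],
\end{equation}
where $\boldsymbol a_1=\boldsymbol q-\boldsymbol p$, $\boldsymbol a_2=z\boldsymbol q-\boldsymbol p$, and $D_i=a_i^2+y^2m^2$. Using $(\boldsymbol a_1-\boldsymbol a_2)^2=y^2t$, we write the tail as
\begin{equation}
\frac{d\sigma^\lambda}{dy\,d^2p}=\frac{2\alpha^3y}{\pi^2}\int\frac{d^2q}{t^2}\,S^\lambda(t)\,K,\qquad
K=\frac{(1+z^2)t}{D_1D_2}-2zm^2\left(\frac1{D_1}-\frac1{D_2}\right)^2\ge0 .
\label{eq:bh}
\end{equation}
The weight $K$ is the same for every nuclear final state, so that Eq.\,(\ref{eq:sum}) applies directly to the tails. This remains true after including any detection efficiency that depends only on the lepton and photon momenta.

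The Born cross section of the deuteron is $d\sigma_B/dy\,d^2p=4\alpha^2(1+z^2)z\,\sigma_r/(yp^4)$. Here, $\sigma_r=2xF_1[1+2zR/(1+z^2)]$ is the reduced cross section per nucleon, and $R=\sigma_L/\sigma_T$. HERMES defines $A_{zz}=-\frac23\delta_T\sigma_B/\sigma_B$ and $b_1=-\frac32A_{zz}F_1$. If the tensor QE tail is not subtracted, the extracted asymmetry is $A_{zz}+\Delta A_{zz}$. To first order in $\alpha$,
\begin{equation}
\Delta A_{zz}=-\frac{\alpha}{3\pi z\sigma_r}\int_0^\infty dv\,\Phi(v)\,\delta_TS_{\rm QE}(vp^2),\qquad
\Phi=\frac{y^2p^6\,\overline K}{(1+z^2)t^2}\ge0 ,
\label{eq:shift}
\end{equation}
where $v=t/p^2$ and the bar denotes the average over the azimuth of $\boldsymbol q$.

The average is elementary. We have $D_2-zD_1=y(p^2+y^2m^2-zt)$, and thus
\begin{equation}
\frac1{D_1D_2}=\frac{1/D_1-z/D_2}{y(p^2+y^2m^2-zt)},\qquad
\overline{D_1^{-1}}=\left[(t+p^2+y^2m^2)^2-4p^2t\right]^{-1/2}.
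\end{equation}
The average of $1/D_2$ is obtained by $t\to z^2t$. For $m\to0$ and $v\ne1$, this gives $\Phi=h(v)/|1-v|$ with
\begin{equation}
h(v)=\frac{y^2(1+zv)}{v(1-zv)(1-z^2v)}\quad(v<1),\qquad
h(v)=\frac{1-z^2}{v(1-z^2v)}\quad(1<v<z^{-2}).
\end{equation}
Both expressions equal one at $v=1$.

The peak at $v=1$ is radiation along the incoming beam. There $|1-v|$ is replaced by $[(1-v)^2+4y^2m^2/p^2]^{1/2}$, and the second term of $K$ is integrated with $\int d^2q/D_1^2=\pi/(y^2m^2)$. For $z^2<1/2$ and a smooth function $F$ with $F(0)=0$, we obtain
\begin{equation}
\int_0^2dv\,\Phi F=\Lambda F(1)+\int_0^2dv\,\frac{hF-F(1)}{|1-v|},\qquad
\Lambda=\ln\frac{p^2}{y^2m^2}-\frac{2z}{1+z^2},
\label{eq:peak}
\end{equation}
up to terms that vanish with $m$. The shift is thus governed by the response at $t=(1-y)Q^2$, enhanced by $\Lambda/(1-y)$.

As an example, we take the lowest HERMES point, $x=0.012$ and $Q^2=0.51$ GeV$^2$ at $E=27.6$ GeV. It has $y=0.82$, $p^2=0.092$ GeV$^2$, and $\Lambda=12.8$. The neglected momentum $|q^+|=Mxy\simeq9$ MeV is much smaller than $\sqrt t\simeq300$ MeV at the peak, which supports the high-energy limit.

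Table \ref{tab} lists the responses. For the deuteron we use parametrization I of Ref.\,\cite{abbott}, which assumes that the model reproduces elastic scattering. For the nucleon we use the dipole form $G_D=(1+t/0.71\,{\rm GeV}^2)^{-2}$ and $G_E^n=1.913\,\tau G_D/(1+5.6\tau)$ \cite{galster}. All numbers are hand evaluations of the formulas above.

\begin{table}[t]
\centering
\caption{Inputs and tensor responses at $t=vp^2$ for the lowest HERMES point. The last two rows are for $\kappa=0$; in general, $\kappa P_DW$ is added to both. For $v\to0$, the functions $W$, $\delta_TS_{\rm el}$, and $\delta_TS_{\rm QE}$ approach $0.278v$, $-0.327v$, and $0.049v$.}
\label{tab}
\begin{tabular}{lrrrrrr}
\hline
$v$ & $1/4$ & $1/2$ & $3/4$ & $1$ & $3/2$ & $2$\\
\hline
$h$ & 2.97 & 1.64 & 1.21 & 1 & 0.68 & 0.52\\
$G_C$ & 0.687 & 0.507 & 0.389 & 0.306 & 0.197 & 0.131\\
$G_M$ & 1.24 & 0.93 & 0.73 & 0.58 & 0.40 & 0.29\\
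$g$ & 0.0278 & 0.0416 & 0.0496 & 0.0543 & 0.0575 & 0.0558\\
$\hat c$ & 0.374 & 0.193 & 0.108 & 0.061 & 0.016 & $-0.004$\\
$\hat g$ & 0.0664 & 0.0821 & 0.0810 & 0.0744 & 0.0613 & 0.0521\\
$W$ & 0.061 & 0.108 & 0.144 & 0.171 & 0.205 & 0.222\\
\hline
$\delta_TS_{\rm el}$ & $-0.0376$ & $-0.0423$ & $-0.0394$ & $-0.0346$ & $-0.0247$ & $-0.0168$\\
$N$ & $-0.0175$ & $-0.0091$ & 0.0002 & 0.0068 & 0.0140 & 0.0168\\
$\delta_TS_{\rm QE}$ & 0.0201 & 0.0332 & 0.0396 & 0.0414 & 0.0387 & 0.0336\\
\hline
\end{tabular}
\end{table}

We allow $P_D\le0.07$, so that $-0.007\le\kappa P_D\le0.078$. Then $\delta_TS_{\rm QE}$ is positive at every tabulated point, whatever the shape of the wave function. At the peak, the interference term adds to the breakup response, which is therefore larger in magnitude than the elastic one.

For $\delta_TS_{\rm QE}$ at $\kappa=0$, the two terms of Eq.\,(\ref{eq:peak}) are $0.53$ and $-0.01$, where the second is estimated by Simpson's rule. The corresponding totals are $2.14$ for $W$ and $-0.49$ for $\delta_TS_{\rm el}$. We omit $v>2$. The weight of $2<v<20$ is only $\int dv\,\Phi=0.75$, compared with $\Lambda=12.8$, and larger $v$ is suppressed by the nucleon form factors.

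The published ratio $b_1/A_{zz}$ gives $2xF_1=0.169$. Taking $R=0.3$, we have $\sigma_r=0.187$ and $\alpha/(3\pi z\sigma_r)=0.023$. Varying $R$ between 0 and 0.5 changes this by about 10\% or less. We obtain
\begin{equation}
\Delta A_{zz}\simeq-0.023\,(0.52+2.14\,\kappa P_D)=-(1.2\text{--}1.6)\%,\qquad
\Delta b_1\simeq0.12\text{--}0.17 .
\label{eq:result}
\end{equation}
The published values are
\begin{equation}
A_{zz}=(-1.06\pm0.52\pm0.26)\%,\qquad b_1=0.112\pm0.055\pm0.028 .\nonumber
\end{equation}
The omitted term has the sign and the size of the whole signal, and no parameter has been fitted to the HERMES asymmetry. Subtracting it leaves $A_{zz}$ between $+0.1\%$ and $+0.5\%$, which is consistent with zero within the experimental error.

There are two checks against the description in Ref.\,\cite{hermes}. First, with the spin-averaged response $S\simeq0.8$, the peak alone amounts to one third of the Born cross section. This is of the order of the reported background. Second, the elastic tail alone contributes $+1.1\%$ to the asymmetry. Subtracting only this tail turns a vanishing raw asymmetry into about $-1\%$, in accord with the statement that the signal appears after the subtraction.

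The result also affects the $b_1$ sum. HERMES found $(1.05\pm0.34\pm0.35)\times10^{-2}$ over its full range, and $(0.35\pm0.10\pm0.18)\times10^{-2}$ for $Q^2>1$ GeV$^2$. The point that we have considered is the only one with $\langle Q^2\rangle<1$ GeV$^2$. Thus, about two thirds of the full-range value comes from the region where the correction is as large as the signal. That value should not be used as evidence for tensor-polarized antiquarks until the correction is made.

Our statements have different accuracies. Equation (\ref{eq:sum}) is exact in the two-nucleon model, Eq.\,(\ref{eq:N}) holds to order $M^{-2}$, and Eq.\,(\ref{eq:shift}) is the leading term at small $x$. Equation (\ref{eq:result}) is an estimate at one kinematical point, and it is not a reanalysis of the data. Its range reflects only the unknown $\kappa P_D$. It excludes form-factor errors, two-body currents, and higher-order radiation. It also excludes the average over the bin and the acceptance, which could change the size by a factor of about two because $\Delta A_{zz}$ varies roughly as $1/(1-y)$.

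At the other five points, $(1-y)Q^2\ge0.38$ GeV$^2$. There the elastic response at the peak is at least ten times smaller, and the $1/M$ expansion is not reliable. We do not claim to explain those points. In particular, the $3\sigma$ deviation at $x=0.063$ and the $2.3\sigma$ deviation at $x=0.452$ remain open.

Further work is needed in both theory and experiment. In theory, two-body currents should be added to $N$, and Eq.\,(\ref{eq:shift}) should be extended to finite $x$. In experiment, the HERMES unfolding can be repeated with Eqs.\,(\ref{eq:sum}), (\ref{eq:el}), and (\ref{eq:N}), which require no measurements beyond the elastic form factors. The effect can also be tested directly: at fixed small $x$, it grows with $y$, and it is largely removed by vetoing a hard photon along the beam. Future measurements of $b_1$ at small $x$ should subtract the elastic and breakup tensor tails together.

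\end{document}
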